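\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ph}{\widehat{\pi}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\title{The classification of 3--manifolds by Dijkgraaf--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when two closed oriented 3--manifolds have the same Dijkgraaf--Witten invariants for all finite gauge groups and all actions. The invariants determine the oriented homotopy type unless a prime summand is an Anosov torus bundle or lies in an explicit class of Seifert and graph manifolds, and in those cases we list all coincidences. In particular they classify integral homology spheres up to homeomorphism. We also determine what is detected by compact abelian gauge groups. Hyperbolic pieces are handled by the recent profinite rigidity theorem of Xu.
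\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented 3--manifold. A finite group $G$ and a class $\theta\in H^3(G;U(1))$ determine the Dijkgraaf--Witten (DW) invariant \cite{DW}
\begin{equation}\label{eq:dw}
Z_G^\theta(M)=\frac1{|G|}\sum_{\rho\colon\pi_1M\ra G}\langle\rho^*\theta,[M]\rangle .
\end{equation}
Hansen, Slingerland and Turner \cite{HST} take instead a compact abelian Lie group $A$ and a class $\theta\in H^3(K(A,1);U(1))$, and put
\begin{equation}\label{eq:hst}
\Zb_A^\theta(M)=\int_{\Hom(H_1M,A)}\langle\nu^*\theta,[M]\rangle\,d\nu .
\end{equation}
Here $d\nu$ is the normalized Haar measure, and the invariant is defined when the integrand is measurable. For finite $A$ it equals $Z_A^\theta/Z_A^1$.

These numbers depend only on the oriented homotopy type of $M$, and \cite{HST} raises the question of how much of it they retain. It is shown there (Theorem 5.3) that the invariants with $A=U(1)$ classify lens spaces up to oriented homotopy equivalence. We answer the question for all closed oriented 3--manifolds. Since (\ref{eq:hst}) equals $1$ on every homology sphere, nonabelian groups have to be admitted. We write $M\sim N$ if the invariants (\ref{eq:dw}) of $M$ and $N$ agree for all $G$ and $\theta$. The invariants (\ref{eq:hst}) then agree too (Lemma~\ref{lem:limit}).

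Our main result, Theorem~\ref{thm:main}, says that $M\sim N$ if and only if the prime summands can be paired off so that each pair consists of one of the following.
\begin{itemize}
\item Two copies of the same oriented manifold.
\item Two spherical manifolds of the same oriented homotopy type.
\item Two Anosov torus bundles whose monodromies are conjugate in $SL_2(\ZZ/m)$ for every $m$.
\item A balanced manifold $P$ and its twist $P^\kappa$ by a \emph{square} $\kappa$.
\end{itemize}
A balanced manifold is a Seifert or graph manifold whose pieces have Euler number zero and can be coloured red and blue, with adjacent pieces coloured differently. The twist multiplies the Seifert invariants of the red pieces by $\kappa$ and those of the blue pieces by $\kappa^{-1}$ (Definition~\ref{def:twist}).

Much is known about the case $\theta=1$. These invariants agree exactly when the fundamental groups have isomorphic profinite completions \cite{DFPR,Funar}. Wilton and Zalesskii \cite{WZ17,WZ19} showed that the completion determines the geometry and the prime and JSJ decompositions. Non-isomorphic groups with the same completion were found for torus bundles by Funar \cite{Funar}, who also proved that the pairs in the third item have equal Turaev--Viro invariants. Seifert examples are due to Hempel \cite{Hempel}. Wilkes \cite{W1,W2} analysed Seifert and graph manifolds in general, and twists by arbitrary units come from his work and Hempel's. Liu \cite{Liu} studied the Turaev--Viro invariants of Hempel's pairs. Most recently Xu \cite{Xu} proved profinite rigidity among lattices in $PSL_2(\mathbb C)$; see also Hou \cite{Hou}.

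The profinite completion alone does not decide our question. It sees neither orientation nor the homotopy type of a lens space, and some of Hempel's pairs are separated by (\ref{eq:dw}) while others are not. The relation $M\sim N$ turns out to mean that there is a profinite isomorphism \emph{of degree one}, and the work of this paper is to find all pairs admitting one. This is where squares appear, as they do in the homotopy classification of lens spaces. Our treatment of Seifert pieces follows the method of Wilkes. For manifolds with a hyperbolic piece the substance is the theorem of Xu, at present a preprint, and our part is to carry the orientation through the gluing. That theorem is not used for any other manifold.

We also describe exactly what the abelian invariants (\ref{eq:hst}) detect (Theorem~\ref{thm:abelian}). The last section contains examples and two applications. DW--invariants classify integral homology spheres (Corollary~\ref{cor:zhs}). They are rational combinations of square roots of integers, like the Gauss sums in \cite{HST}, precisely when $M$ has no hyperbolic piece (Corollary~\ref{cor:field}).

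\section{Background on profinite completions}

\subsection{Degrees}

All 3--manifolds are compact, connected and oriented, and between manifolds $\cong$ denotes orientation preserving homeomorphism. We write $\ph(X)$ for the profinite completion of $\pi_1X$. Inside $\Zh\otimes\QQ$ we have $\QQ\cap\Zh=\ZZ$, and $(\Zh\otimes\QQ)/\Zh=\QQ/\ZZ$. We often use that
\begin{equation}\label{eq:unit}
\QQ\cap\Zh^\times=\{\pm1\},\qquad -1\text{ is not a square in }\Zh .
\end{equation}

For a profinite group $\Gamma$ and $k>0$, the homology with coefficients in $\Zh$ is $H_k(\Gamma)=\varprojlim H_k(\Gamma/U;\ZZ)$, where $U$ runs over the open normal subgroups. The groups of compact 3--manifolds and 2--orbifolds are good in the sense of Serre (see \cite{AFW,W1,WZ19}). Hence $H_k(\ph(X))=H_k(X;\ZZ)\otimes\Zh$ for aspherical manifolds $X$ of dimension at most 3.

A closed 3--manifold $M$ defines a class $[M]\in H_3(\ph(M))$. An isomorphism $\Phi\colon\ph(M)\ra\ph(N)$ has \emph{degree} $d\in\Zh^\times$ if $\Phi_*[M]=d[N]$. For aspherical manifolds every isomorphism has a unique degree. It is unchanged on restricting to an open subgroup, since the two coverings multiply the fundamental classes by the same nonzero integer. For oriented tori we write $\ph(T)$ additively, and the action of an isomorphism on $H_2$ is its determinant.

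\subsection{Results used}

We quote the following. In (R1) and (R2), $M$ and $N$ are closed and $\Phi\colon\ph(M)\ra\ph(N)$ is an isomorphism.

\begin{itemize}
\item[(R1)] \cite[Theorem A]{WZ19}. $M$ and $N$ have equally many summands $S^1\times S^2$. Their irreducible summands can be numbered so that $\Phi(\ph(M_i))$ is conjugate to $\ph(N_i)$.
\item[(R2)] \cite[Theorem 8.4]{WZ17}, \cite[Theorem 4.3]{WZ19}. Let $M$ and $N$ be aspherical. If one is geometric, the other has the same geometry. Otherwise there is a $\Phi$--equivariant isomorphism between the profinite Bass--Serre trees of their JSJ decompositions. The stabilizers in these trees are the conjugates of the completed groups of the pieces and tori.
\item[(R3)] \cite[Lemma 4.5]{WZ17}. Let $P$ be hyperbolic of finite volume, with boundary tori $T_i$, and let $g\in\ph(P)$. If $\ph(T_i)\cap g\ph(T_j)g^{-1}\ne1$, then $i=j$ and $g\in\ph(T_i)$.
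\item[(R4)] \cite{Xu}, also \cite{Hou}. Lattices in $PSL_2(\mathbb C)$ with isomorphic profinite completions are isomorphic, and $\Out(\Gamma)\ra\Out(\widehat\Gamma)$ is an isomorphism for each lattice $\Gamma$. By Mostow--Prasad rigidity, every isomorphism $\ph(P)\ra\ph(P')$ between finite volume hyperbolic manifolds is therefore induced, up to conjugation, by a homeomorphism (possibly orientation reversing).
\item[(R5)] \cite{W1}, see also \cite{BCR}. Let $P$ be a Seifert manifold whose base orbifold has $\chi\le0$ and fundamental group $B$. The closure of the fibre group is $\Zh$, and the quotient of $\ph(P)$ by it is $\widehat B$. If $\chi<0$, or $P$ is a closed Nil manifold, this closure is the unique maximal procyclic normal subgroup that is central in a subgroup of index at most two. If the base is orientable, the cone point groups represent, without repetition, the conjugacy classes of nontrivial maximal finite subgroups of $\widehat B$.
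\item[(R6)] \cite[Chapter 7]{Serre}. Let $F$ be a compact planar surface with boundary loops $c_i$, and let $\mu\in\Zh^\times$. Some automorphism $\psi_\mu$ of $\ph(F)$ sends every $c_i$ to a conjugate of $c_i^\mu$. (Realize $F$ as $\mathbb P^1$ minus rational points, and let an element of $\mathrm{Gal}(\overline\QQ/\QQ)$ with cyclotomic character $\mu$ act.)
\end{itemize}

\section{The definition of the twists}

\subsection{Seifert invariants}\label{sec:seifert}

A \emph{marked} Seifert manifold has a chosen slope, different from the fibre, on each boundary torus. It can be built as follows. Take $F\times S^1$, where $F$ is planar with boundary loops $c_i$ and $h$ is the fibre, so that $c_i\cdot h=1$. On each boundary torus choose a primitive class
\[
s_i=\gamma_ic_i-\delta_ih,\qquad\gamma_i>0 .
\]
Each torus is then treated in one of three ways.
\begin{itemize}
\item It is filled by a solid torus with meridian $s_i$.
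\item It remains a boundary torus, marked by $s_i$.
\item It has $s_i=c_i$ and is used to add a handle or a cross-cap to the base. For a handle it is glued to another such torus by $c_i\mapsto-c_j$, $h\mapsto h$. For a cross-cap it is glued to the orientable circle bundle $K$ over the M\"obius band, where $\pi_1K=\langle u,h\mid uhu^{-1}=h^{-1}\rangle$ and $c_i=u^{-2}$.
\end{itemize}
The \emph{local invariants} are the classes $\delta_i/\gamma_i\in\QQ/\ZZ$ at the singular fibres and boundary tori, with \emph{multiplicities} $\gamma_i$. The \emph{Euler number} is $e=\sum\delta_i/\gamma_i\in\QQ$.

By \emph{fibre orientations} we mean an orientation of the fibre in each boundary torus, required to be coherent if the base is orientable. The classification of Seifert manifolds \cite{Orlik,Neumann} gives the following.
\begin{itemize}
\item[(S)] Suppose two marked Seifert manifolds have homeomorphic bases, equal Euler numbers, and equal local invariants under some matching of singular fibres and of boundary tori. Then an orientation and fibre preserving homeomorphism realizes the matching and preserves the marking. It can be chosen to match any given fibre orientations.
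\end{itemize}
For the last sentence, note that reversing both base and fibre changes all the fibre orientations, while sliding one boundary circle round a cross-cap changes just one.

\subsection{Balanced manifolds}\label{sec:data}

Here a \emph{graph manifold} is a closed, irreducible, non-geometric manifold all of whose JSJ pieces are Seifert. A piece homeomorphic to $K$ is given its other fibration, over the disc with two cone points of order two. The two fibres $h,k$ on a JSJ torus $T$ are not parallel, so each piece is marked by the fibres of its neighbours.

Choose fibre orientations and put $\iota_T=k\cdot h$, with $T$ oriented as the boundary of the side on which $h$ is the fibre. This is symmetric in the two sides. The local invariants on the two sides of $T$ have the form $\delta/\gamma$ and $\bar\delta/\gamma$, where $\gamma=|\iota_T|$. If $\eta$ is the sign of $\iota_T$, the gluing is
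\[
k=\eta(\gamma c-\delta h),\qquad h=\eta(\gamma\bar c-\bar\delta k),
\]
and these equations define an integral gluing map exactly when $\delta\bar\delta\equiv1\bmod\gamma$.

The \emph{data} of a graph manifold are its graph, bases, local invariants, Euler numbers and the integers $\iota_T$. By (S) the data determine the oriented manifold, since a map of tori is determined up to isotopy by the images of $h$ and $k$. The local invariants and Euler numbers may be prescribed freely, subject to two constraints: $\delta\bar\delta\equiv1\bmod\gamma$ on each torus, and $e$ is congruent modulo $\ZZ$ to the sum of the local invariants in each piece.

\begin{defn}\label{def:twist}
A graph manifold is \emph{balanced} if its graph is bipartite and all its pieces have Euler number zero. We colour the two classes of pieces red and blue. A closed $\HH^2\times\RR$ manifold is also called balanced, and is regarded as a single red piece.

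For $P$ balanced and $\kappa\in\Zh^\times$, the \emph{twist} $P^\kappa$ is obtained by multiplying the local invariants of the red pieces by $\kappa$ and those of the blue pieces by $\kappa^{-1}$, leaving the other data unchanged.
\end{defn}

Both constraints are preserved, so $P^\kappa$ exists. It depends only on $\kappa$ modulo the least common multiple of the multiplicities. Non-orientable bases are allowed.

\section{Properties of Dijkgraaf--Witten invariants}

\subsection{Counting homomorphisms}

The next proposition uses the counting argument of Lov\'asz \cite{Lovasz}. A version for manifolds with finite fundamental group is contained in the work of Reutter and Schommer-Pries \cite{RS}, and the passage to the limit is that of \cite{DFPR}.

\begin{prop}\label{prop:count}
Let $\Gamma,\Gamma'$ be topologically finitely generated profinite groups, with $z\in H_3(\Gamma)$ and $z'\in H_3(\Gamma')$. Then
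\[
\sum_{\rho\colon\Gamma\ra G}\langle\theta,\rho_*z\rangle=\sum_{\rho\colon\Gamma'\ra G}\langle\theta,\rho_*z'\rangle
\]
for all finite $G$ and all $\theta$ if and only if some isomorphism $\Gamma\ra\Gamma'$ takes $z$ to $z'$. If $\Gamma$ and $\Gamma'$ are abelian, only abelian $G$ are needed.
\end{prop}

\begin{proof}
Suppose the sums agree. For $w\in H_3(G)$ let $n(G,w)$ count the homomorphisms $\rho\colon\Gamma\ra G$ with $\rho_*z=w$, and let $s(G,w)$ count the surjective ones. Since $H^3(G;U(1))$ is the character group of the finite group $H_3(G)$, Fourier inversion shows that $(\Gamma,z)$ and $(\Gamma',z')$ have the same function $n$. Sorting homomorphisms by their image gives
\[
n(G,w)=\sum_{L\le G}\ \sum_{w'\in H_3(L),\ w'\mapsto w}s(L,w').
\]
By induction on $|G|$ they have the same function $s$.

Let $\Gamma_m$ be the finite quotient of $\Gamma$ by the intersection of its open subgroups of index at most $m$, and let $z_m$ be the image of $z$. Define $\Gamma'_m$ and $z'_m$ likewise. As $s(\Gamma'_m,z'_m)>0$, there is a surjection $\Gamma\ra\Gamma'_m$ taking $z$ to $z'_m$, and it factors through $\Gamma_m$. By symmetry $|\Gamma_m|=|\Gamma'_m|$. So the isomorphisms $(\Gamma_m,z_m)\ra(\Gamma'_m,z'_m)$ form an inverse system of nonempty finite sets, and any element of its limit is the required isomorphism. In the abelian case only abelian groups occurred. The converse is clear.
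\end{proof}

Thus \emph{$M\sim N$ if and only if there is an isomorphism $\ph(M)\ra\ph(N)$ of degree one}.

\subsection{Decompositions}

Let $M$ and $N$ be closed and cut along nonempty families of tori, and suppose an isomorphism of the dual graphs is given. Write $M_v,N_v$ for corresponding pieces and $T,T'$ for corresponding tori, oriented as boundaries of corresponding sides. A \emph{system of degree $d$} consists of isomorphisms
\[
\Phi_v\colon\ph(M_v)\ra\ph(N_v),\qquad\Phi_T\colon\ph(T)\ra\ph(T')
\]
which commute, up to conjugation, with the maps induced by the inclusions, and which satisfy $\det\Phi_T=d$ for all $T$.

\begin{lem}\label{lem:glue}
Suppose the pieces are aspherical (the tori may be compressible). Then a system of degree $d$ yields an isomorphism $\ph(M)\ra\ph(N)$ of degree $d$.
\end{lem}

\begin{proof}
By van Kampen's theorem, the completed fundamental groupoid of $M$ is generated by the groups $\ph(M_v)$ and one arrow $t_T$ for each torus, subject to $t_T\,i_+(x)\,t_T^{-1}=i_-(x)$ for $x\in\ph(T)$. Here $i_\pm$ are the maps to the two sides. Choose $g_\pm$ with $\Phi_v\,i_\pm(x)=g_\pm\,i'_\pm(\Phi_Tx)\,g_\pm^{-1}$, where $v$ is the relevant side. The maps $\Phi_v$ together with $t_T\mapsto g_-t_{T'}g_+^{-1}$ define an isomorphism of groupoids, and hence an isomorphism $\Phi\colon\ph(M)\ra\ph(N)$.

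Let $\rho\colon\ph(N)\ra G$ be a finite quotient. We must show that $(\rho\Phi)_*[M]=d\rho_*[N]$. Each $N_v$ is aspherical with boundary, so $H_3(\ph(N_v))=0$. This is an inverse limit of finite groups. Hence the restriction of $\rho$ to $\ph(N_v)$ factors through a finite quotient $Q_v$ for which $H_3(Q_v)\ra H_3(G)$ is zero. Choose finite quotients $Q_T$ of the $\ph(T')$ through which the maps to the adjacent $Q_v$ factor.

Let $Y$ be the graph of spaces with vertex spaces $K(Q_v,1)$ and edge spaces $K(Q_T,1)$. The quotient maps give $f_N\colon N\ra Y$, and together with $\Phi_v$, $\Phi_T$ and the $g_\pm$ they give $f_M\colon M\ra Y$. Both respect the decompositions. There is a map $Y\ra K(G,1)$ whose composites with $f_N$ and $f_M$ induce $\rho$ and $\rho\Phi$. Consider the Mayer--Vietoris sequence of finite groups
\[
\textstyle\bigoplus_vH_3(Q_v)\ra H_3(Y)\ra\bigoplus_TH_2(Q_T).
\]
The class $f_{M*}[M]-d f_{N*}[N]$ maps to zero on the right, because $\Phi_{T*}[T]=d[T']$. It therefore comes from the left, and so vanishes in $H_3(G)$.
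\end{proof}

\begin{lem}\label{lem:cut}
Let $M$ and $N$ be aspherical and non-geometric. An isomorphism $\Phi\colon\ph(M)\ra\ph(N)$ of degree $d$ induces a system of degree $d$ on the JSJ decompositions. Hyperbolic pieces correspond to hyperbolic pieces. For such a piece there is a homeomorphism $M_v\ra N_v$ inducing $\Phi_T$ on each of its boundary tori.
\end{lem}

\begin{proof}
The isomorphism of trees in (R2) gives an isomorphism of the quotient graphs. Restricting $\Phi$ to stabilizers and conjugating gives compatible maps $\Phi_v$ and $\Phi_T$. Orient the edges correspondingly. A profinite tree with edge space $\mathcal E$ and vertex space $\mathcal V$ gives an exact sequence
\[
0\ra\Zh[[\mathcal E]]\ra\Zh[[\mathcal V]]\ra\Zh\ra0 .
\]
By Shapiro's lemma its connecting map takes the form $H_3(\ph(M))\ra\bigoplus_TH_2(\ph(T))$. Comparison with the discrete Bass--Serre tree shows that it sends $[M]$ to $\sum[T]$. It is natural for equivariant isomorphisms of trees, so $\Phi_{T*}[T]=d[T']$.

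The completed group of a Seifert piece has a nontrivial normal subgroup contained in a boundary group. By (R3) that of a hyperbolic piece does not. For a hyperbolic piece, (R4) gives a homeomorphism $f$ inducing $\Phi_v$ up to conjugation. For a boundary torus $T$, the maps $\Phi_T$ and $(f|_T)_*$ then differ by a conjugation in $\ph(N_v)$. By (R3), $f(T)=T'$ and the conjugating element lies in the abelian group $\ph(T')$. So $\Phi_T=(f|_T)_*$.
\end{proof}

\subsection{Connected sums}

\begin{lem}\label{lem:sum}
There is an isomorphism $\ph(M)\ra\ph(N)$ of degree $d$ if and only if $M$ and $N$ have equally many summands $S^1\times S^2$ and their irreducible summands can be numbered so that there are isomorphisms $\ph(M_i)\ra\ph(N_i)$ of degree $d$.
\end{lem}

\begin{proof}
In $H_3(\ph(M))$ we have $[M]=\sum[M_i]$, and likewise for $N$. So a free product of isomorphisms of degree $d$ has degree $d$. Conversely, let $\Phi$ have degree $d$. By (R1) it restricts, up to conjugation, to isomorphisms $\Phi_i\colon\ph(M_i)\ra\ph(N_i)$. Conjugation acts trivially on homology, so $\sum\Phi_{i*}[M_i]=d\sum[N_i]$. Now apply the retraction $\ph(N)\ra\ph(N_i)$.
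\end{proof}

\subsection{Abelian gauge groups}

We can now say what the invariants of \cite{HST} detect.

\begin{thm}\label{thm:abelian}
Let $M,N$ be closed 3--manifolds with $b_1(M)\le b_1(N)$. Let $M^+$ be the connected sum of $M$ with $b_1(N)-b_1(M)$ copies of $S^1\times S^2$. The invariants $\Zb_A^\theta$ of $M$ and $N$ agree, whenever both are defined, if and only if some isomorphism $H_1(M^+)\otimes\Zh\ra H_1(N)\otimes\Zh$ carries the image of $[M^+]$ to the image of $[N]$ in the third homology of these profinite groups.
\end{thm}

Over $\ZZ$ in place of $\Zh$, the pair consisting of $H_1$ and this class is the complete invariant of surgery equivalence of Cochran, Gerges and Orr \cite{CGO}. For the classification of linking forms by abelian quantum invariants see Deloup and Gille \cite{DG}. For the proof we need a reduction to the finite subgroups $A[n]$ of $n$--torsion elements.

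\begin{lem}\label{lem:limit}
If $\Zb_A^\theta(M)$ is defined, it equals $\lim_{n\ra\infty}\Zb_{A[n!]}^\theta(M)$.
\end{lem}

\begin{proof}
Let $f(\nu)=\langle\theta,\nu_*[M]\rangle$, and for $I\subset\{1,2,3,4\}$ write $\nu_I=\sum_{i\in I}\nu_i$. We claim that
\[
\prod_If(\nu+\nu_I)^{(-1)^{|I|}}=1 .
\]
Let $q_i$ be the endomorphism of $A\times A^4$ killing the $i$th coordinate of $A^4$. The product is the value of $\theta$, pulled back by the sum map, on $\prod_i(1-q_{i*})(\nu,\nu_1,\dots,\nu_4)_*[M]$. By the Eilenberg--Zilber theorem we may compute in the tensor product of five bar complexes. There $1-q_{i*}$ kills every tensor whose $i$th factor has degree zero. In total degree three one of the four factors has degree zero, which proves the claim.

Solve for $f(\nu)$ and integrate over $\nu_1,\dots,\nu_4$. Each $\nu_I$ with $I\ne\emptyset$ is Haar distributed, so
\[
|f(\nu)-f(\nu')|\le15\,\|f(\nu+\cdot)-f(\nu'+\cdot)\|_{L^1}.
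\]
Hence $f$ is continuous. The groups $\Hom(H_1M,A[n!])$ are the $n!$--torsion subgroups of the compact abelian Lie group $\Hom(H_1M,A)$, so they equidistribute in it.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:abelian})\\
A summand $S^1\times S^2$ adds a variable on which the integrand does not depend, so we may assume $M=M^+$. If the isomorphism exists, the invariants agree for finite $A$, and then for all $A$ by Lemma~\ref{lem:limit}.

Conversely, suppose the invariants agree. Let $\beta\colon H^1(M;U(1))\ra H^2(M;\ZZ)$ be the Bockstein. Its image is the torsion subgroup $\tau$, which is isomorphic to the torsion of $H_1M$. Take $A=U(1)^2$ and the class $\zeta_l$ of \cite[Example 2.4]{HST}, whose action is $\langle\nu_1\cup\beta\nu_2,[M]\rangle^l$. By Poincar\'e duality its integral over $\nu_1$ is $1$ if $l\beta\nu_2=0$, and is $0$ otherwise. So the invariant is $|\tau[l]|/|\tau|$, and these numbers determine $\tau$. Thus $H_1M$ and $H_1N$ are isomorphic. The normalizing factors in (\ref{eq:hst}) now agree for each finite $A$, and Proposition~\ref{prop:count} applies.
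\end{proof}

\section{The classification}

A matrix $C\in SL_2(\ZZ)$ is \emph{Anosov} if $|\tr C|>2$. We write $E_C$ for the oriented torus bundle with monodromy $C$.

\begin{thm}\label{thm:main}
Two closed oriented 3--manifolds $M$ and $N$ satisfy $M\sim N$ if and only if their prime summands can be paired off so that each pair $(P,Q)$ satisfies one of the following.
\begin{itemize}
\item[(i)] $P\cong Q$.
\item[(ii)] $P$ and $Q$ are spherical, and there is an orientation preserving homotopy equivalence between them.
\item[(iii)] $P\cong E_C$ and $Q\cong E_D$, where $C$ and $D$ are Anosov and conjugate in $SL_2(\ZZ/m)$ for every $m$.
\item[(iv)] $P$ is balanced and $Q\cong P^\kappa$, where $\kappa$ is a square in $\Zh^\times$.
\end{itemize}
In particular, if no summand of $M$ is balanced or an Anosov torus bundle, then the DW--invariants determine the oriented homotopy type of $M$ among all closed oriented 3--manifolds.
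\end{thm}

The proof needs one lemma about Seifert manifolds and one about torus bundles.

\subsection{Seifert pieces}

Wilkes \cite{W1,W2} attaches two units to a profinite isomorphism of Seifert groups, one for the fibre and one for the base. In degree one they are inverse to each other, with the following effect.

\begin{lem}\label{lem:seifert}
Let $P,P'$ be marked Seifert manifolds whose base orbifolds have $\chi\le0$. Let $\Phi\colon\ph(P)\ra\ph(P')$ be an isomorphism with $\Phi(h)=h'^{\lambda}$, where $\lambda\in\Zh^\times$. Assume one of the following.
\begin{itemize}
\item[(a)] $P$ and $P'$ are closed and $\Phi$ has degree one.
\item[(b)] The boundaries are nonempty. For some bijection of boundary tori, $\Phi$ restricts up to conjugation to isomorphisms $\Phi_i\colon\ph(T_i)\ra\ph(T_i')$ of determinant one with $\Phi_i(\Zh s_i)=\Zh s_i'$.
\end{itemize}
Then the bases are homeomorphic and $e(P')=\lambda^2e(P)$. Moreover, the singular fibres can be matched so that each local invariant of $P'$ is $\lambda^2$ times the corresponding one of $P$.
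\end{lem}

\begin{proof}
The base is orientable exactly when the fibre is central. If it is not, $\Phi$ restricts to the centralizers of the fibres, which belong to the double covers with orientable base. The hypotheses pass to these covers. In a cover the Euler number doubles and each local invariant occurs twice, so the conclusion descends. We may therefore assume the bases orientable. Then
\[
\pi_1P=\Big\langle h,c_i,u_l,v_l\ \Big|\ h\text{ central},\ c_i^{\gamma_i}=h^{\delta_i}\ (i\text{ filled}),\ \prod c_i\prod[u_l,v_l]=1\Big\rangle ,
\]
where $i$ runs over the filled tori and the boundary tori.

Let $\phi\colon\widehat B\ra\widehat B'$ be the induced isomorphism of base groups. The genera agree, by comparing abelianizations. By (R5) the singular fibres can be matched so that $\gamma_i=\gamma_i'$ and $\phi(c_i)$ is conjugate to $c_i'^{\,k_i}$ for some $k_i\in\ZZ/\gamma_i$.

\smallskip
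\emph{Case} (b). We may assume that every filled torus has $\gamma_i\ge2$. On a boundary torus, $\det\Phi_i=1$ gives $\Phi_i(c_i)=\lambda^{-1}c_i'+r_ih'$ for some $r_i\in\Zh$. Write $\Phi_i(s_i)=\xi s_i'$ with $\xi\in\Zh^\times$. Intersecting with the fibre gives $\gamma_i=\xi\lambda\gamma_i'$. By (\ref{eq:unit}), $\gamma_i=\gamma_i'$ and $\xi=\lambda^{-1}$. Comparing coefficients of $h'$ now gives
\begin{equation}\label{eq:local}
\frac{\delta_i'}{\gamma_i}=\lambda^2\frac{\delta_i}{\gamma_i}-\lambda r_i .
\end{equation}

Apply $\phi$ to the relation $\sum c_i=0$ in the abelianized base group, and subtract $\lambda^{-1}\sum c_i'=0$. This leaves $\sum(k_i-\lambda^{-1})c_i'=0$, summed over the singular fibres. Since the boundary is nonempty, these $c_i'$ generate the direct sum $\bigoplus\ZZ/\gamma_i$. Hence $k_i\equiv\lambda^{-1}\bmod\gamma_i$.

So for a singular fibre, too, $\Phi(c_i)$ is conjugate to $c_i'^{\,1/\lambda}h'^{\,r_i}$ for some $r_i\in\Zh$. Applying $\Phi$ to $c_i^{\gamma_i}=h^{\delta_i}$ gives (\ref{eq:local}) again. Reducing (\ref{eq:local}) modulo $\Zh$ proves the statement about local invariants.

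Finally, the relation $\sum c_i=0$ in $H_1(P)$ gives $(\sum r_i)h'=0$ in $H_1(P')\otimes\Zh$. The fibre has infinite order in $H_1(P')$, so $\sum r_i=0$. Summing (\ref{eq:local}) yields $e(P')=\lambda^2e(P)$.

\smallskip
\emph{Case} (a). Choose a torsion-free subgroup $\Sigma\subset B$ of finite index $m$. The corresponding subgroup $\Sigma'\subset B'$ is also torsion-free, since $\widehat\Sigma$ is. Both are oriented surface groups, and we define $\mu\in\Zh^\times$ by $\phi_*[\Sigma]=\mu[\Sigma']$. The associated covers of $P$ and $P'$ are circle bundles. By the Gysin sequence $\Phi$ has degree $\lambda\mu$, so $\mu=\lambda^{-1}$.

A class $x\in H^2(B;\ZZ)$ defines a central extension with a presentation as above, in which the $\delta_i$ may be arbitrary integers. Its local invariant $x_i=\delta_i/\gamma_i$ is the value on $c_i$ of its restriction to $H^2(\langle c_i\rangle;\ZZ)=\Hom(\langle c_i\rangle,\QQ/\ZZ)$. Its Euler number $e(x)$ is $\langle x,[\Sigma]\rangle/m$, up to a sign fixed by convention. We have
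\[
e(x)\equiv\textstyle\sum x_i\pmod\ZZ .
\]
By goodness $H^2(\widehat B;\Zh)=H^2(B;\ZZ)\otimes\Zh$, so the same congruence holds modulo $\Zh$ for profinite classes. For $x'\in H^2(B';\ZZ)$ we have
\[
e(\phi^*x')=\mu\,e(x'),\qquad(\phi^*x')_i=k_ix'_i .
\]
Take $x'$ with $x_i'=1/\gamma_i$ and all other local invariants zero. The congruence for $\phi^*x'$ gives $k_i\equiv\mu\bmod\gamma_i$.

The classes $\zeta,\zeta'$ of the extensions $\pi_1P,\pi_1P'$ satisfy $\lambda\zeta=\phi^*\zeta'$. Thus $\lambda e(P)=\mu e(P')$ and $\lambda\zeta_i=\mu\zeta'_i$. As $\mu=\lambda^{-1}$, this is the assertion.
\end{proof}

\subsection{Torus bundles}

\begin{lem}\label{lem:sol}
Let $C,D$ be Anosov. An isomorphism $\Phi\colon\ph(E_C)\ra\ph(E_D)$ restricts to some $g\in GL_2(\Zh)$ on the fibre groups and induces multiplication by some $\epsilon=\pm1$ on the base. We have $gCg^{-1}=D^\epsilon$, and the degree is $\epsilon\det g$.
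\end{lem}

\begin{proof}
The fibre group is the kernel of the map to the torsion-free abelianization $\Zh$, so it is preserved. We obtain $g$ and $\epsilon\in\Zh^\times$ with $gCg^{-1}=D^\epsilon$. The Wang sequence gives the degree. It remains to show that $\epsilon=\pm1$.

Let $t=\tr C$ and $t_k=\tr D^k$, and let $b>1$ be the spectral radius of $D$. For even $n\ge4$ choose an integer $k\equiv\epsilon\bmod n$ with $|k|\le n/2$. As $k$ is prime to $n$, in fact $|k|\le n/2-1$. The group $\Zh^2/(D^n-1)\Zh^2$ has order $b^n+b^{-n}-2$, and $D^\epsilon$ acts on it as $D^k$. Since
\[
D^\epsilon+D^{-\epsilon}=t,\qquad D^k+D^{-k}=t_k,
\]
the integer $t_k-t$ annihilates this group, which has two generators. If $t_k\ne t$ it follows that
\[
b^n-2\le(t_k-t)^2\le(b^{n/2-1}+1+|t|)^2,
\]
which is false for large $n$. So $t_k=t$ for all large even $n$. Only finitely many $k$ have this property, so one of them occurs for infinitely many $n$ of the form $m!$. Then $\epsilon=k$ is an integer, and $\epsilon=\pm1$ by (\ref{eq:unit}).
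\end{proof}

\subsection{Proof of the classification}

\begin{proof} (of Theorem~\ref{thm:main})\\
We use the theorem of Thomas and Swarup \cite{Swarup}: closed oriented 3--manifolds have the same oriented homotopy type if and only if some isomorphism of fundamental groups matches their classes in $H_3(\pi_1)$. It shows that the last assertion follows from the first. By Proposition~\ref{prop:count} and Lemma~\ref{lem:sum}, we must show for irreducible $P,Q$ that an isomorphism $\ph(P)\ra\ph(Q)$ of degree one exists exactly in cases (i)--(iv).

\medskip
\emph{The conditions are sufficient.} This is clear for (i) and (ii). In case (iii), compactness gives $g\in SL_2(\Zh)$ with $gCg^{-1}=D$. Cut along a fibre and apply Lemma~\ref{lem:glue} to $g$.

In case (iv) write $\kappa=\lambda^2$. Put $\lambda_v=\lambda$ on red pieces and $\lambda_v=\lambda^{-1}$ on blue ones. Build a piece $v$ of $P$ as in Section~\ref{sec:seifert}, from $F$ and pairs $(\gamma_i,\delta_i)$. Build the corresponding piece of $P^\kappa$ in the same way from $F$ and pairs $(\gamma_i,\delta_i')$. Here $\delta_i'\equiv\lambda_v^2\delta_i\bmod\gamma_i$, and $\delta_i=\delta_i'=0$ at handles and cross-caps. The elements
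\[
r_i=(\lambda_v\delta_i-\lambda_v^{-1}\delta_i')/\gamma_i
\]
lie in $\Zh$. Their sum is zero because both Euler numbers vanish. So there is a homomorphism $r\colon\ph(F)\ra\Zh$ with $r(c_i)=r_i$. Using (R6), define an automorphism of $\ph(F\times S^1)$ by
\[
x\mapsto\psi_{1/\lambda_v}(x)\,h^{r(x)}\quad(x\in\ph(F)),\qquad h\mapsto h^{\lambda_v}.
\]
Up to conjugation, it acts on the $i$th boundary torus by
\[
c_i\mapsto\lambda_v^{-1}c_i+r_ih,\qquad h\mapsto\lambda_vh .
\]
This map has determinant one and sends $s_i$ to $\lambda_v^{-1}s_i'$.

We check compatibility across each kind of torus.
\begin{itemize}
\item At a filled torus the meridian goes to a unit multiple of the meridian, so the map induces an isomorphism for the solid tori.
\item At a handle $r_i=r_j=0$, so the two sides agree.
\item At a cross-cap $r_i=0$, and the map extends over $\ph(K)$ by $u\mapsto u^{1/\lambda_v}$, $h\mapsto h^{\lambda_v}$.
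\item At a JSJ torus with red fibre $h$ and blue fibre $k$, both sides give $h\mapsto\lambda h'$ and $k\mapsto\lambda^{-1}k'$, since $\iota_T$ is unchanged. As $h$ and $k$ span a subgroup of finite index, the two maps agree.
\end{itemize}
We have a system of degree one, and Lemma~\ref{lem:glue} applies.

\medskip
\emph{The conditions are necessary.} Let $\Phi\colon\ph(P)\ra\ph(Q)$ have degree one. If the groups are finite, we are in case (ii) by \cite{Swarup}. Otherwise $P$ and $Q$ are aspherical, and by (R2) they have the same geometry or are both non-geometric. We go through the possibilities.

\smallskip
\emph{Closed hyperbolic manifolds.} By (R4), $\Phi$ is induced by a homeomorphism, and this has degree one. So $P\cong Q$.

\smallskip
\emph{Geometries Nil, $\widetilde{SL}_2$ and $\HH^2\times\RR$.} By (R5), $\Phi(h)=h'^\lambda$ for some unit $\lambda$, so Lemma~\ref{lem:seifert} applies. If $e(P)\neq0$ then $\lambda^2$ is rational, so $\lambda^2=1$ by (\ref{eq:unit}) and $P\cong Q$ by (S). If $e(P)=0$ then $P$ is balanced and $Q\cong P^{\lambda^2}$.

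\smallskip
\emph{Flat manifolds.} The six flat manifolds have different first homology, so $Q\cong\pm P$. Three of them have Seifert fibrations with $e=0$ and all multiplicities at most two, and these satisfy $P\cong-P$. The others fibre with $e=0$ over $S^2(3,3,3)$, $S^2(2,4,4)$ and $S^2(2,3,6)$. For these $\widehat B$ has trivial centre, so the closure of the fibre is the centre of $\ph(P)$ and Lemma~\ref{lem:seifert} applies. Since $\lambda^2\equiv1\bmod12$, we get $P\cong Q$.

\smallskip
\emph{Sol manifolds with $b_1=1$.} Here $P=E_C$ and $Q=E_D$, and Lemma~\ref{lem:sol} gives $gCg^{-1}=D^\epsilon$ with $\det g=\epsilon$. If $\epsilon=1$ we are in case (iii). If $\epsilon=-1$, it suffices to conjugate $D^{-1}$ to $D$ by a matrix of determinant $-1$ over each $\ZZ_p$.

Write $D=a+p^jR$, where $a$ is an integer and $R$ is an integer matrix that is not scalar modulo $p$. Then $R$ has a cyclic vector, so $\ZZ_p^2$ is free of rank one over $\ZZ_p[R]$. The ring involution $x\mapsto\tr x-x$ of $\ZZ_p[R]$ has determinant $-1$ and exchanges $D$ and $D^{-1}$. It is the required matrix.

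\smallskip
\emph{Graph manifolds.} Take the system of degree one given by Lemma~\ref{lem:cut}. Each $\Phi_v$ preserves the closure of the fibre. For pieces with $\chi<0$ this is (R5). The remaining pieces are copies of $K$. They are the only pieces with virtually abelian group, and for them the closure of the fibre is the centre.

We can therefore choose fibre orientations in $Q$, and units $\lambda_v$, so that $\Phi_T(h)=\lambda_vh'$ on every boundary torus of the piece $v$. Reversing all the fibre orientations of a piece changes the sign of $\lambda_v$. If $T$ joins $v$ to $w$, then $\det\Phi_T=1$ gives
\begin{equation}\label{eq:edge}
\iota_T=\lambda_v\lambda_w\,\iota_{T'},\qquad\text{so}\qquad\lambda_v\lambda_w=\pm1 .
\end{equation}
Fix one piece, red if the graph is bipartite, and call its unit $\lambda$. If the graph is bipartite, adjust signs so that $\lambda_v=\lambda$ on red pieces and $\lambda_v=\lambda^{-1}$ on blue ones. If it is not, an odd cycle gives $\lambda^2=\pm1$, hence $\lambda^2=1$, and we adjust signs so that every $\lambda_v=\lambda$. In both cases $\iota_T=\iota_{T'}$ for all $T$.

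The maps $\Phi_T$ preserve the markings up to units, so Lemma~\ref{lem:seifert}(b) applies to each piece. The data of $Q$ are therefore those of $P$, with the local invariants and Euler number of the piece $v$ multiplied by $\lambda_v^2$. If the graph is not bipartite, or if some Euler number is nonzero, then $\lambda^2=1$ and $P\cong Q$. Otherwise $P$ is balanced and $Q\cong P^{\lambda^2}$.

\smallskip
\emph{Sol manifolds with $b_1=0$.} Such a manifold is a union $K_1\cup_TK_2$ of two copies of $K$. The quotient $\pi_1P/\pi_1T$ is infinite dihedral, generated by involutions $x_1,x_2$ coming from the two sides, and $y=x_1x_2$ acts on $\pi_1T$ by an Anosov matrix. The preimage of $\langle y\rangle$ is the only subgroup of index two with positive first Betti number. The same holds for $Q$, so $\Phi$ matches these subgroups.

By Lemma~\ref{lem:sol}, $\Phi(\ph(T))=\ph(T')$, and on the completed dihedral groups
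\[
y\mapsto y'^{\pm1},\qquad x_1\mapsto x_1'y'^{\,n}\quad(n\in\Zh).
\]
Conjugating by a power of $y'$ we arrange that $n\in\{0,1\}$, so this map comes from an isomorphism of discrete dihedral groups. After a further conjugation, and renumbering if necessary, it sends $x_i$ to $x_i'$. Hence $\Phi(\ph(K_i))=\ph(K_i')$.

Thus $\Phi$ induces an equivariant isomorphism of the profinite trees of these splittings. The first paragraph of the proof of Lemma~\ref{lem:cut} then gives a system of degree one, and we can argue as for graph manifolds. Indeed $x_i$ acts on $H_1(T)$ as a reflection. Its fixed line is the fibre of $K_i$, and its $(-1)$--eigenline is the rationally null-homologous slope, which is the only marking of $K_i$ with Euler number zero. Since $y$ is Anosov, the two reflections have no common eigenline. So the two fibres are not parallel and the Euler numbers are nonzero. Hence $P\cong Q$.

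\smallskip
\emph{Non-geometric manifolds with a hyperbolic piece.} Again take the system of Lemma~\ref{lem:cut}, and define $\lambda_v$ on the Seifert pieces as above. On the boundary of a hyperbolic piece each $\Phi_T$ is integral, so $\lambda_v=\pm1$ for the adjacent Seifert pieces. By (\ref{eq:edge}) and connectedness the same holds for all Seifert pieces, and we may assume that every $\lambda_v=1$. On a torus between Seifert pieces $\Phi_T$ sends $h,k$ to $h',k'$, so its entries lie in $\QQ\cap\Zh=\ZZ$. Thus every $\Phi_T$ is integral, of determinant one.

Mark each Seifert piece of $P$ arbitrarily, and mark those of $Q$ by the images of these slopes. Lemma~\ref{lem:seifert}(b) and (S) give orientation preserving homeomorphisms of the Seifert pieces that induce the $\Phi_T$. Lemma~\ref{lem:cut} gives homeomorphisms of the hyperbolic pieces that induce the $\Phi_T$, and these preserve orientation because $\det\Phi_T=1$. After isotopies near the tori they fit together, so $P\cong Q$.
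\end{proof}

\section{Calculations}

\subsection{Examples}

\begin{exe}
For $a+b+c\equiv0\bmod p$, let $S_p(a,b,c)$ be the Seifert manifold over $S^2$ with local invariants $a/p,b/p,c/p$ and Euler number zero.

The manifolds $S_5(1,1,3)$ and $S_5(2,2,1)$ form one of Hempel's pairs, so all their invariants with $\theta=1$ agree. They are separated by other $\theta$, whichever orientations are taken. Indeed the only other manifold equivalent to $S_5(1,1,3)$ is its mirror image $S_5(4,4,2)$.

On the other hand
\[
S_7(1,1,5)\sim S_7(2,2,3)\sim S_7(4,4,6),
\]
and these three manifolds have pairwise non-isomorphic fundamental groups.
\end{exe}

\begin{exe}\label{ex:qhs}
Consider the Seifert manifolds over $\RR P^2$ with Euler number zero and local invariants $\pm1/7$ and $\pm2/7$ respectively. They are rational homology spheres and are not homotopy equivalent. Since $2\equiv3^2\bmod7$, they have the same DW--invariants.
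\end{exe}

\subsection{Homology spheres}

Example~\ref{ex:qhs} has no integral analogue.

\begin{cor}\label{cor:zhs}
If $M$ is an integral homology sphere and $M\sim N$, then $M\cong N$.
\end{cor}

\begin{proof}
The summands of $M$ are homology spheres, so case (iii) does not occur.

In case (ii), $P$ and $Q$ are Poincar\'e spheres. An automorphism of the binary icosahedral group preserves a Sylow 3--subgroup $\ZZ/3$ up to conjugation, and acts trivially on $H_3(\ZZ/3)$. This group maps onto the 3--part of $H_3(\pi_1P)=\ZZ/120$. So no automorphism has degree $-1$, and $P\cong Q$.

In case (iv) we show that all multiplicities of $P$ equal $1$, so that $P^\kappa\cong P$. A homology sphere contains no non-separating closed surface, so the graph is a tree and the bases are planar. Suppose a prime $p$ divides some multiplicity. Let $n_1$ and $n_2$ be the numbers of singular fibres and of JSJ tori with multiplicity divisible by $p$. Let $n>0$ be the number of pieces that meet one of these.

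Each such piece has at least two local invariants of order divisible by $p$, because its Euler number is zero. So $n_1+2n_2\ge2n$. Also $n_2\le n-1$, as the graph is a tree. Hence $n_1+n_2>n$.

Now $H_1(T)/\langle h,k\rangle$ is cyclic of order $\gamma$ for each JSJ torus $T$. So the quotient of $H_1(P;\ZZ/p)$ by all regular fibres has a presentation with $n_1+n_2$ generators and $n$ relations, one relation $\sum c_i=0$ for each of the $n$ pieces. It is therefore nonzero, a contradiction.
\end{proof}

\subsection{Gauss sums}

The $U(1)$ invariants of lens spaces are quadratic Gauss sums \cite{HST}. The following shows how far this behaviour extends. Let $\mathbb K(M)\subset\QQ^{\mathrm{ab}}$ be the field generated by all the numbers $Z_G^\theta(M)$.

\begin{cor}\label{cor:field}
If no summand of $M$ is hyperbolic or has a hyperbolic JSJ piece, then $\mathbb K(M)$ lies in the compositum of all quadratic fields. Otherwise $\mathbb K(M)$ contains $\QQ^{\mathrm{ab}}\cap\RR$.
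\end{cor}

\begin{proof}
The element $d\in\Zh^\times=\mathrm{Gal}(\QQ^{\mathrm{ab}}/\QQ)$ acts on (\ref{eq:dw}) by replacing $[M]$ with $d[M]$. By Proposition~\ref{prop:count}, it fixes $\mathbb K(M)$ exactly when $\ph(M)$ has an automorphism of degree $d$. If there is a hyperbolic summand or piece, then Lemma~\ref{lem:sum}, (R4) and Lemma~\ref{lem:cut} force $d=\pm1$.

Otherwise each irreducible summand can be cut along tori into products $F\times S^1$ with $F$ planar, solid tori, and copies of $K$. Fix $\lambda\in\Zh^\times$. Use $\psi_\lambda$ on each $\ph(F)$, and raise to the power $\lambda$ the fibres, the cores of the solid tori and the generators $u,h$ of each $\pi_1K$. On every torus this is multiplication by $\lambda$, so it is a system of degree $\lambda^2$. By Lemmas~\ref{lem:glue} and \ref{lem:sum}, every square fixes $\mathbb K(M)$. The fixed field of the squares is the compositum of all quadratic fields.
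\end{proof}

\subsection{Lens spaces}

For lens spaces the group $U(1)$ is enough in every dimension. We include the elementary argument, whose case $n=2$ is \cite[Theorem 5.3]{HST}. Definition (\ref{eq:hst}) makes sense in any dimension.

\begin{prop}
For $n\ge2$, the invariants $\Zb^\theta_{U(1)}$ classify lens spaces of dimension $2n-1$ up to orientation preserving homotopy equivalence.
\end{prop}

\begin{proof}
Let $\pi_1L=\ZZ/p$, and let $\nu$ generate $H^1(L;U(1))$. Then
\[
\langle\nu\cup(\beta\nu)^{n-1},[L]\rangle=e^{2\pi iq/p}
\]
for some unit $q$ modulo $p$. By Olum \cite{Olum}, the oriented homotopy type of $L$ is determined by $p$ and the class of $q$ modulo $n$th powers of units.

Let $x\in H^1(K(U(1),1);U(1))$ be the tautological class. The $k$th power of $x\cup(\beta x)^{n-1}$ gives the invariant
\[
\frac1p\sum_{l=1}^pe^{2\pi ikql^n/p}.
\]
As $k$ varies, these are the Fourier coefficients of a measure on $\RR/\ZZ$ with support $\{ql^n/p\}$. The points of largest order in the support have order $p$, and they are the $ql^n/p$ with $l$ a unit. So the invariants determine $p$ and the class of $q$.
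\end{proof}

\end{document}
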